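\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lm}[equation]{Lemma}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\wec}[1]{\mathbf{#1}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sq}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cg}{Cg}

\begin{document}

\title[Abelian tolerances and solvable congruences]
{Which Maltsev conditions force abelian tolerances to generate solvable congruences?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 08B05; Secondary: 08A30, 08B10}
\keywords{abelian tolerance, Maltsev condition, weak difference term,
Taylor term, omitted sublattice}

\begin{abstract}
The Maltsev conditions in question, idempotent or not, are exactly those
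that yield a weak difference term. An arbitrary variety has such a term
if and only if its abelian tolerances are congruences, and if and only if
its congruence lattices omit a certain six-element lattice.
We also show that, given only a Taylor term, if an abelian tolerance $T$
generates the congruence $\theta$, then $[\theta,\theta]$ is the largest
congruence below $\theta$ that meets $T$ trivially. No weaker Maltsev
condition has this consequence.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Our starting point is the following result of Kearnes and Kiss.
\medskip

\noindent
{\bf Theorem 3.1 of \cite{weakest}.}
For a variety $\V$ with a Taylor term, these four conditions are equivalent.
\begin{enumerate}
\item There is a weak difference term for $\V$.
\item Some term $w$ satisfies $w(a,a,b)=b=w(b,a,a)$ for all pairs $(a,b)$
that lie in an abelian tolerance of a member of $\V$.
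\item Throughout $\V$, abelian tolerances are congruences.
\item Throughout $\V$, abelian tolerances generate abelian congruences.
\end{enumerate}
\medskip

This replaced the incorrect Theorem~3.24 of \cite{shape}, according to which
a Taylor term suffices to pass from $\C(T,T;\delta)$ to
$\C(\Cg(T),\Cg(T);\delta)$. The proof uses a theorem of Kearnes, of which
we recall one part.
\medskip

\noindent
{\bf From Theorem 4.5 of \cite{relative}.}
A variety has a weak difference term exactly when none of its members has
a pentagon of congruences with bottom $0$ and abelian top.
\medskip

Two questions remain. First, what happens without a Taylor term?
That hypothesis cannot just be deleted, since the variety of sets satisfies
(4) but not (1). So the theorem leaves open whether some
non-idempotent Maltsev condition could force (4) without forcing (1).
Second, what does a Taylor term alone say about the congruence
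generated by an abelian tolerance?

Theorem~\ref{main} answers the first question. For \emph{every} variety,
(1), (2) and (3) are equivalent, and they are equivalent to the
validity of (4) after one unconstrained binary operation is added to the
language. This remains so if ``abelian congruences'' in (4) is
weakened to ``solvable congruences''. For varieties with a Taylor term
the weakened condition suffices without the added operation.
The same theorem characterizes the existence of a weak difference term by
the omission of the lattice $\m M_3^+$ of Figure~\ref{fig}.
Unlike the pentagon in the theorem of Kearnes, this lattice
carries no side condition involving the commutator.

\begin{figure}[ht]
\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(30,40)(0,-5)
\put(15,0){\circle*{1.2}}
\put(15,30){\circle*{1.2}}
\put(0,15){\circle*{1.2}}
\put(15,15){\circle*{1.2}}
\put(25,10){\circle*{1.2}}
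\put(25,20){\circle*{1.2}}
\put(15,0){\line(-1,1){15}}
\put(15,30){\line(-1,-1){15}}
\put(15,0){\line(0,1){30}}
\put(15,0){\line(1,1){10}}
\put(15,30){\line(1,-1){10}}
\put(25,10){\line(0,1){10}}
\put(-4.5,14){$\beta$}
\put(10.5,14){$\gamma$}
\put(27,9){$\delta$}
\put(27,19){$\theta$}
\put(14,32){$\alpha$}
\put(14,-4.5){$\mu$}
\end{picture}
\caption{\sc The lattice $\m M_3^+$.}\label{fig}
\end{center}
\end{figure}

Theorem~\ref{taylor} answers the second question. If an algebra has a Taylor
term, $T$ is an abelian tolerance and $\theta=\Cg(T)$, then
$[\theta,\theta]$ is the largest congruence below $\theta$ that meets $T$
trivially. Theorem~\ref{taylor_char} shows that the existence of a Taylor
term is the weakest Maltsev condition with this consequence.
In Section~\ref{consequences} we deduce versions of Theorems~3.24 and~3.27
of \cite{shape} that hold under their original hypothesis, together with
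a restriction on sublattices of congruence lattices.

\section{What does a Taylor term give?}\label{positive}

Our notation is that of \cite{shape}. The equality relation is $0$,
and $T/\delta$ is the image in $\m A/\delta$ of a tolerance $T$ of $\m A$.
For tolerances $S$ and $T$, the set $M(S,T)$ of \emph{$S,T$-matrices}
consists of all
\begin{equation}\label{matrix}
\begin{bmatrix}
p(\wec a,\wec u)&p(\wec a,\wec v)\\
p(\wec b,\wec u)&p(\wec b,\wec v)
\end{bmatrix}
\end{equation}
with $p$ a polynomial, $\wec a\mathrel{S}\wec b$ and $\wec u\mathrel{T}\wec v$.
It is the subuniverse of $\m A^{2\times 2}$ generated by the matrices
$\sq aabb$ with $a\mathrel{S}b$ and $\sq uvuv$ with $u\mathrel{T}v$.
The relation $\C(S,T;\delta)$ says that every such matrix with top row in
$\delta$ has bottom row in $\delta$. The least congruence $\delta$ with this
property is $[S,T]$, and $T$ is \emph{abelian} if $[T,T]=0$.
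We need the following parts of \cite[Theorem~2.19]{shape}.
\begin{enumerate}
\item[(C1)] $\C(S,T;\delta)$ persists when $S$ and $T$ are made smaller.
\item[(C2)] $\C(S,T;\delta)$ implies $\C(\Cg(S),T;\delta)$.
\item[(C3)] The truth of $\C(S,T;\delta)$ depends on $\delta$ only through
$T\cap\delta$.
\item[(C4)] For $\delta'\le\delta$, the relations $\C(S,T;\delta)$ and
$\C(S/\delta',T/\delta';\delta/\delta')$ are equivalent.
\item[(C5)] For congruences with $\beta\wedge\gamma=\beta\wedge\delta=\mu$
we have $\C(\gamma\vee\delta,\beta;\mu)$.
\end{enumerate}
The last of these combines items (5) and (8) of the cited theorem.

A \emph{Taylor term} is an idempotent term $f(x_1,\dots,x_n)$ that
satisfies, for each place $i$, an identity
\begin{equation}\label{ti}
f(\wec w)\approx f(\wec z),\qquad
\wec w,\wec z\in\{x,y\}^n,\quad w_i=x,\quad z_i=y.
\end{equation}
We write $\wec w(a,b)$ and $\wec z(a,b)$ for the tuples obtained by
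putting $x=a$ and $y=b$, and $\wec c[i\mapsto r]$ for the tuple $\wec c$ with
its $i$th entry replaced by $r$.

In the next three lemmas, $\m A$ is an algebra with a Taylor term $f$,
$\alpha$ is a congruence, and $T\subseteq\alpha$ is a tolerance satisfying
$\C(\alpha,T;0)$. The method of using the identities \eqref{ti} one place
at a time comes from \cite{kearnes-szendrei} and \cite{shape}.

\begin{lm}\label{cancel}
Let $(r,s)\in T$. Suppose that for each $i$ there is a tuple
$\wec c\in(r/\alpha)^n$ with
$f(\wec c[i\mapsto r])=f(\wec c[i\mapsto s])$. Then $r=s$.
\end{lm}

\begin{proof}
By $\C(\alpha,T;0)$, the equality for place $i$ holds for all
$\wec c\in(r/\alpha)^n$. Changing one entry at a time gives
$r=f(r,\dots,r)=f(s,\dots,s)=s$.
\end{proof}

The next lemma is a tolerance form of the valid assertion about pentagons
in \cite[Theorem~4.16~(2)]{shape}.

\begin{lm}\label{halve}
If $R\subseteq\alpha$ is a tolerance and $R\cap T=0$, then $\Cg(R)\cap T=0$.
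\end{lm}

\begin{proof}
It is enough to show that $(R\circ R)\cap T=0$, because $R\circ R$ is again
a tolerance contained in $\alpha$ and we may iterate.
Let $r\mathrel{R}m\mathrel{R}s$ and $r\mathrel{T}s$. Fix $i$, take the
identity \eqref{ti}, and put $\wec c=\wec z(m,r)$, so that $c_i=r$.
The tuple $\wec c[i\mapsto s]$ is $T$-related to $\wec c$ and
$R$-related to $\wec w(m,r)$. Since $f(\wec w(m,r))=f(\wec c)$, the pair
$(f(\wec c),f(\wec c[i\mapsto s]))$ lies in $R\cap T=0$.
Lemma~\ref{cancel} gives $r=s$.
\end{proof}

We now need an analogue in two dimensions. A \emph{square relation} is a
subuniverse $M$ of $\m A^{2\times2}$ such that
\begin{itemize}
\item $M$ contains all constant matrices;
\item the four entries of any member of $M$ lie in one $\alpha$-class;
\item $M$ is closed under swapping the rows, under replacing one row by a
copy of the other, and under the same two operations on columns.
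\end{itemize}
Gluing matrices side by side, or one above the other, produces
\begin{align*}
M^{h}&=\left\{\sq pqrs:\ \sq pmr{m'},\ \sq mq{m'}s\in M
\text{ for some }m,m'\right\},\\
M^{v}&=\left\{\sq pqrs:\ \sq pqm{m'},\ \sq m{m'}rs\in M
\text{ for some }m,m'\right\}.
\end{align*}
Both are square relations containing $M$. Call $M$ \emph{clean} if
$\sq pprs\in M$ and $(r,s)\in T$ together imply $r=s$.

\begin{lm}\label{clean}
If $M$ is a clean square relation, then so are $M^h$ and $M^v$.
\end{lm}

\begin{proof}
Let $\sq pprs$ lie in $M^h$ or $M^v$, with $(r,s)\in T$. We fix $i$, take the
identity \eqref{ti}, and verify the hypothesis of Lemma~\ref{cancel} at
place $i$.

In the case of $M^h$, there is a column $X=\binom{m}{m'}$ such that
$[Y\,|\,X]$ and $[X\,|\,Y']$ lie in $M$, where $Y=\binom pr$ and
$Y'=\binom ps$. Every matrix with both columns in $\{X,Y\}$ then lies in $M$.
Apply $f$ to $n$ members of $M$, namely $[X\,|\,Y']$ at place $i$ and
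$[w_j(X,Y)\,|\,z_j(X,Y)]$ at each place $j\ne i$. By \eqref{ti} the result is
\[
\begin{bmatrix}
f(\wec z(m,p))&f(\wec z(m,p))\\
f(\wec c)&f(\wec c[i\mapsto s])
\end{bmatrix},
\qquad\text{where }\wec c=\wec z(m',r).
\]
Since $c_i=r$, the bottom row lies in $T$. Its entries are equal because
$M$ is clean.

In the case of $M^v$, we have $\sq ppm{m'},\sq m{m'}rs\in M$ for some $m,m'$.
The first of these gives $\sq uvpp\in M$ for all $u,v\in\{m,m'\}$.
Apply $f$ to $\sq m{m'}rs$ at place $i$ and to
$\sq{w_j(m,m')}{z_j(m,m')}pp$ at each place $j\ne i$. The top entries of the
result are equal by \eqref{ti}, and its bottom row is
\[
\bigl(f(p,\dots,r,\dots,p),\ f(p,\dots,s,\dots,p)\bigr)\in T.
\]
Again these entries are equal because $M$ is clean.

In both cases all the elements involved lie in $r/\alpha$, so
Lemma~\ref{cancel} applies and $r=s$.
\end{proof}

The relation $N$ in the next proof is a two-dimensional congruence in the
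sense of Moorhead \cite{moorhead}, and $\lambda$ is his hypercommutator
of $\alpha$ and $\theta$. When $T=\alpha$, the vanishing of $\lambda$ is
known from \cite{kearnes-szendrei,moorhead}. For a nontransitive $T$ it need
not vanish, which is why cleanness constrains only those bottom rows that
lie in $T$.

\begin{thm}\label{taylor}
Let $\m A$ have a Taylor term, let $T$ be a tolerance of $\m A$, and let
$\theta=\Cg(T)$. If $\alpha\ge\theta$ is a congruence and $\C(\alpha,T;0)$
holds, then $[\alpha,\theta]$ is the largest congruence $\gamma\le\theta$
with $\gamma\cap T=0$.

In particular, if $T$ is abelian, then $[\theta,\theta]$ is the largest such
congruence.
\end{thm}

\begin{proof}
The square relation $M=M(\alpha,T)$ is clean. By Lemma~\ref{clean}, the union
$N$ of the chain
\[
M\subseteq M^h\subseteq M^{hv}\subseteq M^{hvh}\subseteq\cdots
\]
is a clean square relation, and it is closed under both kinds of gluing.
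Since $\theta$ is the transitive closure of $T$, the relation $N$ contains
$\sq uvuv$ for all $(u,v)\in\theta$. Hence $M(\alpha,\theta)\subseteq N$. Put
\[
\lambda=\left\{(r,s):\ \sq pprs\in N\text{ for some }p\right\}.
\]
This is a tolerance, and $\lambda\cap T=0$ because $N$ is clean.

If $\sq pprs\in N$, then $\sq sspp\in N$, and gluing these two gives
$\sq ssrs\in N$. So if $(r,s),(s,t)\in\lambda$, then $N$ contains
$\sq ssrs$ and $\sq ssst$, hence also $\sq ssrt$. Thus $\lambda$ is a
congruence. Vertical gluing shows that a member of $N$ with top row in
$\lambda$ has bottom row in $\lambda$. Therefore $\C(\alpha,\theta;\lambda)$
holds, and $[\alpha,\theta]\cap T\subseteq\lambda\cap T=0$.
The inequality $[\alpha,\theta]\le\theta$ holds in any algebra.

Now let $\gamma\le\theta$ satisfy $\gamma\cap T=0$, and put
$\gamma'=\gamma\wedge[\alpha,\theta]$. By (C1) and (C3) we have
$\C(\alpha,\gamma;\gamma')$, so $\C(\alpha/\gamma',\gamma/\gamma';0)$ holds in
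$\m A/\gamma'$. The tolerance $T/\gamma'$ meets $\gamma/\gamma'$ trivially.
Apply Lemma~\ref{halve} with $\gamma/\gamma'$ in the role of $T$ and
$T/\gamma'$ in the role of $R$. It shows that $\theta/\gamma'$ meets
$\gamma/\gamma'$ trivially. Hence $\gamma=\gamma'\le[\alpha,\theta]$.

For the last assertion take $\alpha=\theta$ and use (C2).
\end{proof}

\section{Where do counterexamples come from?}\label{negative}

Given a variety $\V$, let $\V^\circ$ be the variety whose operation symbols
are the idempotent terms of $\V$ and whose axioms are all the identities in
these symbols that hold in $\V$. It has a Taylor term if and only if $\V$
does. Let $\V^+$ be the variety obtained from $\V$ by adding one binary
operation symbol and no identities. A \emph{weak difference term} for $\V$
is a term that satisfies $w(a,a,b)=b=w(b,a,a)$ on all pairs $(a,b)$ from
abelian congruences of members of $\V$.
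We use four known facts.
\begin{enumerate}
\item[(F1)] An idempotent variety with no Taylor term contains a two-element
algebra whose operations are projections
\cite[Corollaries~5.2 and~5.3]{taylor}.
The same projections then make any nonempty set a member of the variety.
\item[(F2)] The existence of a weak difference term is equivalent to a
nontrivial idempotent Maltsev condition
\cite[Theorem~4.8]{kearnes-szendrei}. In particular, it implies the
existence of a Taylor term.
\item[(F3)] An abelian algebra with a Taylor term is quasi-affine
\cite[Corollary~4.5]{kearnes-szendrei}. So its universe lies in an abelian
group in such a way that each operation has the form $\sum r_j(x_j)+c$, with
the $r_j$ endomorphisms of the group.
\item[(F4)] If an abelian algebra generates a variety that satisfies an
idempotent Maltsev condition failing in semilattices, then the algebra is
affine \cite[Theorem~4.10]{kearnes-szendrei}. In particular, it has a
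Maltsev term.
\end{enumerate}

As in \cite{hobby-mckenzie}, a \emph{2-snag} is a pair $(a,b)$ of distinct
elements for which some binary polynomial satisfies
$p(a,a)=p(a,b)=p(b,a)=a$ and $p(b,b)=b$. If a congruence $\gamma$ contains
this pair, then $\sq aaab\in M(\gamma,\gamma)$, so $[\gamma,\gamma]$
contains it too. Thus a congruence containing a 2-snag is not solvable.
Even its transfinite derived series fails to reach $0$.

We first set up a way to move examples from one language to another.
Say that an algebra $\m B$ is a \emph{faithful class} of an algebra $\m A$,
possibly of another signature, if $B$ is a class of a congruence $\kappa$
of $\m A$ and the following hold.
\begin{enumerate}
\item[(i)] The polynomials of $\m B$ are exactly the restrictions of those
polynomials of $\m A$ under which $B$ is closed.
\item[(ii)] Any two distinct $\kappa$-related elements are sent to distinct
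elements of $B$ by some unary polynomial of $\m A$.
\end{enumerate}
Since $B$ is a congruence class, it is closed under any polynomial that sends
at least one tuple from $B$ into $B$. The next lemma is in the spirit of the
restriction arguments of \cite{hobby-mckenzie}.

\begin{lm}\label{transfer}
Let $\m B$ be a faithful class of $\m A$. For $\gamma\in\Con(\m B)$ write
$\gamma^*=\Cg^{\m A}(\gamma)$.
\begin{enumerate}
\item An abelian tolerance of $\m B$ generates an abelian tolerance of $\m A$.
\item We have $\gamma^*\cap B^2=\gamma$ and
$(\gamma\vee\delta)^*=\gamma^*\vee\delta^*$. If $\gamma\wedge\delta=0$, then
$\gamma^*\wedge\delta^*=0$.
\item If $\m B$ is simple, then $\Cg^{\m A}(B^2)$ is an atom of $\Con(\m A)$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Let $T$ be abelian. The tolerance $T'$ of $\m A$ that it generates consists
of the pairs $(p(\wec a),p(\wec b))$ with $p$ a polynomial of $\m A$ and
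$\wec a\mathrel{T}\wec b$. So every $T',T'$-matrix has the form \eqref{matrix}
with $\wec a\mathrel{T}\wec b$ and $\wec u\mathrel{T}\wec v$, and its entries
are $\kappa$-related. Suppose that the top entries are equal and the bottom
entries are not. By (ii), a unary polynomial $h$ sends the bottom entries to
distinct elements of $B$. Then $h\circ p$ restricts to a polynomial of $\m B$,
and the image of the matrix under $h$ contradicts $\C(T,T;0)$.

(2) The congruence $\gamma^*$ lies below $\kappa$ and is the transitive closure
of the set of pairs $(p(a),p(b))$ with $p$ a unary polynomial and
$a\mathrel{\gamma}b$. A chain of such pairs that starts in $B$ stays in $B$,
so by (i) all its links lie in $\gamma$. This proves the first equality, and
the second is clear. By (ii), every nonzero congruence below $\kappa$ has
nonzero restriction to $B$, which gives the statement about meets.

(3) A nonzero congruence below $\Cg^{\m A}(B^2)$ restricts to a nonzero
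congruence of $\m B$, so it contains $B^2$.
\end{proof}

Part (2) of the next lemma is related to the proof by Bodor, Gyenizse,
Mar\'oti and Z\'adori \cite{prime} that the Taylor varieties form a prime
filter. They too use free algebras to turn (F1) into information about
varieties that are not idempotent.

\begin{lm}\label{extend}
Let $\V$ be a variety.
\begin{enumerate}
\item Every $\m B\in\V^\circ$ is a faithful class of a member of $\V$.
\item If $\V$ has no Taylor term, then every groupoid
$\langle B;\cdot\rangle$ with $|B|\ge2$ is a faithful class of a member of
$\V^+$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Let $\m F$ be $\V$-free over the set $B$, and let $\kappa_0$ be the
kernel of the homomorphism $\m F\to\m F_{\V}(x)$ that sends every generator
to $x$. The $\kappa_0$-class $I$ of the generators consists of the elements
$t^{\m F}(\wec b)$ with $t$ idempotent and $\wec b$ from $B$.
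Since $\m B\in\V^\circ$, the rule
$\varepsilon(t^{\m F}(\wec b))=t^{\m B}(\wec b)$ defines a surjection
$\varepsilon\colon I\to B$.

Let $\nu$ consist of the pairs $(a,b)\in\kappa_0$ such that
$\varepsilon h(a)=\varepsilon h(b)$ for every unary polynomial $h$ with
$h(a)\in I$. This is a congruence. Write such a polynomial as
$h(x)=t(x,\wec c)$ with $\wec c$ from $B$. If both $a$ and $h(a)$ lie in $I$,
then $t$ is idempotent and
$\varepsilon h(a)=t^{\m B}(\varepsilon(a),\wec c)$. It follows that $\nu$
restricts on $I$ to the kernel of $\varepsilon$.

Put $\m A=\m F/\nu$ and $\kappa=\kappa_0/\nu$, and identify $I/\nu$ with $B$.
Then $B$ generates $\m A$, the idempotent terms act on $B$ as they do in
$\m B$, and for tuples $\wec b,\wec c$ from $B$ we have
\begin{equation}\label{classes}
s(\wec b)\mathrel{\kappa}t(\wec c)
\quad\Longleftrightarrow\quad
\V\models s(x,\dots,x)\approx t(x,\dots,x).
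\end{equation}
In particular, $B$ is closed under a polynomial $t(\wec x,\wec c)$ exactly
when $t$ is idempotent. This gives (i), and (ii) holds by the definition of
$\nu$.

(2) Use (F1) to make the set $B$ a member of $\V^\circ$ whose operations are
projections, and let $\m A$ and $\kappa$ be as in the proof of (1).
Extend the product from $B$ to $A$ by setting $a\cdot b=a$ whenever
$(a,b)\notin B^2$. Call the resulting algebra $\m A^+$. Since
$a\cdot b\mathrel{\kappa}a$ for all $a$ and $b$, the relation $\kappa$ is a
congruence of $\m A^+$. Condition (ii) is inherited from $\m A$, and every
polynomial of $\langle B;\cdot\rangle$ extends to $\m A^+$.
The remaining half of (i) is the case $h=\mathrm{id}$ of Claim~2 below.

\medskip\noindent
{\it Claim 1. Suppose that a polynomial $p$ of $\m A$ maps a product
$K_1\times\dots\times K_n$ of $\kappa$-classes into $B$. Then on this product
$p$ depends on at most one variable.}
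\medskip

Write $p(\wec x)=t(\wec x,\wec c)$ with $\wec c$ from $B$. Given $a_j\in K_j$,
write $a_j=s_j(\wec b_j)$ with $\wec b_j$ from $B$. By \eqref{classes}, the
unary term $u_j(y)=s_j(y,\dots,y)$ is determined by $K_j$ up to equivalence in
$\V$. Take disjoint lists of variables $\wec y_1,\dots,\wec y_n,\wec z$.
The term
\[
t(s_1(\wec y_1),\dots,s_n(\wec y_n),\wec z)
\]
is idempotent, so on $B$ it is the projection onto one variable. The list
containing that variable can be read off from the action on $B$ of
$t(u_1(y_1),\dots,u_n(y_n),\wec z)$. So it does not depend on the choice of
the $a_j$. Fix $o\in B$. If the list is $\wec y_i$, then
\[
p(\wec a)=p(u_1(o),\dots,a_i,\dots,u_n(o)),
\]
and if it is $\wec z$, then $p(\wec a)=p(u_1(o),\dots,u_n(o))$.
This proves Claim~1.

\medskip\noindent
{\it Claim 2. Let $q$ be an $n$-ary polynomial of $\m A^+$, and let $h$ be a
unary polynomial of $\m A$ with $h(q(B^n))\subseteq B$. Then $h\circ q$
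restricts to a polynomial of $\langle B;\cdot\rangle$.}
\medskip

We use induction on $q$. Note that any polynomial of $\m A^+$ maps $B^n$ into
a single $\kappa$-class, and that a unary polynomial of $\m A$ that maps $B$
into $B$ is either constant or the identity there. The claim is now clear when
$q$ is a variable or a constant.

Suppose that $q=g(q_1,\dots,q_k)$ with $g$ a basic operation of $\m A$.
Apply Claim~1 to $h\circ g$ and the classes containing the sets $q_j(B^n)$.
It shows that on $B^n$ we have $h\circ q=h'\circ q_j$ for some $j$ and some
unary polynomial $h'$ of $\m A$, so the induction hypothesis applies.

Suppose that $q=q_1\cdot q_2$. If both $q_j$ map $B^n$ into $B$, then by
induction both restrict to polynomials of the groupoid, and $h$ is constant
or the identity on $B$. Otherwise $q=q_1$ on $B^n$. In either case the claim
follows.
\end{proof}

Two examples will be transferred in this way. Here is the first.

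\begin{lm}\label{groupoid}
There is a simple groupoid that has a 2-snag and a nonzero abelian tolerance.
\end{lm}

\begin{proof}
We build an increasing sequence of finite sets, each with a reflexive
symmetric relation $T$ and a partial product. The relation $T$ between
existing elements is never changed, and we maintain this condition:
\begin{itemize}
\item[$(*)$] if $a\mathrel{T}a'$, $b\mathrel{T}b'$, $(a,b)\ne(a',b')$, and
$a\cdot b$ and $a'\cdot b'$ are defined, then these two products are
distinct and $T$-related.
\end{itemize}
Begin with $\{0,1,2\}$, let $T$ be equality, and define
$a\cdot b=\min(a,b)$ for $a,b\in\{0,1\}$ only. Then alternate the following
two steps forever.
\begin{enumerate}
\item[(a)] For each pair of existing elements whose product is undefined,
adjoin a new element to be that product. Make the new elements $T$-related to
each other and to all existing elements.
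\item[(b)] For each quadruple of existing elements with $a\ne b$, $c\ne d$ and
$c\mathrel{T}d$, adjoin a new element $e$, for now $T$-related only to itself,
and put $e\cdot a=c$ and $e\cdot b=d$.
\end{enumerate}
Both steps preserve $(*)$. The union is a groupoid with the 2-snag $(0,1)$,
and $T$ is a tolerance by $(*)$. Each run of (a) adjoins at least one element,
so $T\circ T$ is the total relation. By (b), every nonzero congruence
contains $T$. Hence the groupoid is simple.

By $(*)$ and induction, a term takes distinct values on two $T$-related tuples
that differ at a variable occurring in the term. So if
$t(\wec a,\wec u)=t(\wec a,\wec v)$ with $\wec u\mathrel{T}\wec v$, then
$\wec u$ and $\wec v$ agree at all variables that occur in $t$.
Therefore $t(\wec b,\wec u)=t(\wec b,\wec v)$ for all $\wec b$, and $T$ is
abelian.
\end{proof}

The second example is modeled on a half-line. A \emph{cone}
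$(\m G,\m H,\chi)$ consists of
\begin{itemize}
\item an idempotent algebra $\m G$, together with an abelian group structure
on $G$ for which all operations $G^n\to G$ of $\m G$ are additive;
\item a subalgebra $\m H\le\m G$ whose universe is also a submonoid;
\item a homomorphism $\chi$ from $\m H$ onto an algebra $\m S$ with universe
$\{0,1\}$ that has $\vee$ as a term operation, such that $\chi(0)=0$ and
$\chi(a+b)=\chi(a)\vee\chi(b)$.
\end{itemize}
The \emph{real cone} has $G=\mathbb R$ with the single operation $(x+y)/2$,
has $H=[0,\infty)$, and has $\chi(a)=1$ exactly when $a>0$.

\begin{lm}\label{cone}
If $\V$ has a Taylor term but no weak difference term, then there is a cone
with $\m G\in\V^\circ$.
\end{lm}

\begin{proof}
The class of abelian members of $\V^\circ$ is closed under subalgebras and
products, so it contains an algebra $\m F$ that is free for the class on two
generators. A Maltsev term for $\m F$ would be a Maltsev term for the whole
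class. It would then be a weak difference term for $\V$, since every class of
an abelian congruence in $\V$ is an abelian member of $\V^\circ$ under the
idempotent term operations. So $\m F$ has no Maltsev term.

Any finite set of identities of $\m F$, together with the idempotent laws for
its symbols, is an idempotent Maltsev condition. By (F4) it can be satisfied by
term operations of $\langle\{0,1\};\vee\rangle$. Each symbol has only finitely
many such interpretations. Compactness therefore gives an algebra
$\m S\in\mathsf{HSP}(\m F)$ on $\{0,1\}$ in which every operation is the join
of a nonempty set of its variables. The Taylor term $f$ is not a projection
on $\m S$, so $\vee$ is a term operation of $\m S$. By freeness there is a
surjective homomorphism $\chi\colon\m F\to\m S$.

Represent $\m F$ as in (F3). After a translation we may assume that $0\in F$
and $\chi(0)=0$. Idempotence forces all the constants $c$ to be $0$, and each
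coefficient $r_j$ then maps $F$ into $F$. Let $G$ be the subgroup and $H$ the
submonoid generated by $F$. The formulas $\sum r_j(x_j)$ define algebras
$\m F\le\m H\le\m G$. Two additive maps that agree on $F^n$ agree on $G^n$,
so $\m G$ satisfies all identities of $\m F$, and $\m G\in\V^\circ$.

It remains to extend $\chi$ to $H$. Write $f^{\m G}=\sum r_j(x_j)$, choose a
place $i$ on which $f^{\m S}$ depends, and take the identity \eqref{ti}. Let
\[
I=\{j:(w_j,z_j)=(x,y)\},\qquad J=\{j:(w_j,z_j)=(y,x)\}.
\]
Putting $x=0$ in the identity shows that $\sum_{j\in I}r_j$ and
$\sum_{j\in J}r_j$ are the same endomorphism $r$ of $G$. For $a,b\in F$,
evaluate $f$ with $a$ at the places in $I$, with $b$ at the places in $J$,
and with $0$ elsewhere. The value is $r(a+b)$, which therefore lies in $F$.
Since $i\in I$, the function $\chi(r(a+b))$ is either identically $\chi(a)$ or
identically $\chi(a)\vee\chi(b)$. It is symmetric in $a$ and $b$, so the
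second alternative holds. By induction on $k$, for $a_1,\dots,a_{2^k}\in F$ we
have $r^k(a_1+\dots+a_{2^k})\in F$ and
\[
\chi\bigl(r^k(a_1+\dots+a_{2^k})\bigr)=\chi(a_1)\vee\dots\vee\chi(a_{2^k}).
\]
Sums may be padded with zeros, so this shows that $\bigvee\chi(a_j)$ depends
only on $\sum a_j$. Thus $\chi(\sum a_j)=\bigvee\chi(a_j)$ defines an extension
of $\chi$ to $H$ that takes sums to joins.

Finally, any tuple from $H$ is a sum $\sum\wec a_j$ of tuples from $F$, and for
each operation symbol $t$,
\[
\chi\Bigl(t\Bigl(\sum\wec a_j\Bigr)\Bigr)
=\bigvee\chi(t(\wec a_j))
=\bigvee t^{\m S}(\chi(\wec a_j))
=t^{\m S}\Bigl(\chi\Bigl(\sum\wec a_j\Bigr)\Bigr).
\]
So the extension is a homomorphism $\m H\to\m S$.
\end{proof}

\begin{lm}\label{quadrant}
Suppose that $\V$ has no weak difference term. Then some $\m A\in\V^+$ has
congruences that form a copy of $\m M_3^+$, labeled as in Figure~\ref{fig},
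such that $\theta/\delta$ contains a 2-snag of $\m A/\delta$.
If $\V$ has a Taylor term, then there is such an algebra in $\V$ itself.
\end{lm}

\begin{proof}
If $\V$ has a Taylor term, take the cone of Lemma~\ref{cone}. Otherwise take
the real cone. Let $\m B=\m H^2$, and let $\beta,\gamma,\theta,\delta$ be the
kernels of the homomorphisms that send $(a,b)$ to
\[
a,\qquad a-b,\qquad b,\qquad (b,\chi(a+b)),
\]
respectively. Clearly $\beta$, $\gamma$ and $\theta$ have pairwise meet $0$, and
$\delta\le\theta$. Choose $e\in H$ with $\chi(e)=1$. For all $a,b\in H$,
\begin{gather*}
(a,b)\mathrel{\beta}(a,a)\mathrel{\gamma}(0,0),\qquad
(a,b)\mathrel{\beta}(a,e)\mathrel{\delta}(0,e),\\
(a,b)\mathrel{\gamma}(a+e,b+e)\mathrel{\delta}(b+e,b+e)\mathrel{\gamma}(0,0).
\end{gather*}
Hence $\beta\vee\gamma=\beta\vee\delta=\gamma\vee\delta=1$. The $\theta$-class
$H\times\{0\}$ is a subuniverse whose image in $\m B/\delta$ is isomorphic to
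$\m S$. So $\theta/\delta$ contains a 2-snag. In particular $\delta<\theta$,
and we have a copy of $\m M_3^+$ with bottom $0$.

By Lemma~\ref{extend}, $\m B$ is a faithful class of an algebra $\m A$, which
lies in $\V$ in the Taylor case and in $\V^+$ otherwise. By
Lemma~\ref{transfer}~(2), the congruences
$\beta^*,\gamma^*,\delta^*,\theta^*$ generate a copy of $\m M_3^+$.
Since $\delta^*\cap B^2=\delta$ and polynomials of $\m B$ extend to $\m A$,
our 2-snag is also a 2-snag of $\m A/\delta^*$. A member of $\V$ may be
regarded as a member of $\V^+$ by interpreting the new symbol as a projection,
so both assertions follow.
\end{proof}

\section{The Main Theorem}\label{mainsec}

An \emph{expansion} of an algebra is obtained by adding any set of operations.
Recall that $\V^+$ consists of the expansions of members of $\V$ by one binary
operation.

\begin{thm}\label{main}
For an arbitrary variety $\V$, these conditions are equivalent.
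\begin{enumerate}
\item There is a weak difference term for $\V$.
\item Some term $w$ satisfies $w(a,a,b)=b=w(b,a,a)$ for all pairs $(a,b)$
that lie in an abelian tolerance of a member of $\V$.
\item Throughout $\V$, abelian tolerances are congruences.
\item In all expansions of members of $\V$, abelian tolerances generate
abelian congruences.
\item Throughout $\V^+$, abelian tolerances generate solvable congruences.
\item $\m M_3^+$ does not embed in $\Con(\m A)$ for any $\m A\in\V$.
\end{enumerate}
If $\V$ has a Taylor term, then they are also equivalent to the following.
\begin{enumerate}
\item[(7)] Throughout $\V$, abelian tolerances generate solvable congruences.
\end{enumerate}
\end{thm}

That (1) implies the other conditions follows from \cite{weakest}; for
lattices omitted in the presence of a weak difference term see also
\cite{lipparini}. Our contribution is the converses. The passage from a
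pentagon to the tolerance $\beta/\delta$, used twice below, is taken from
\cite{weakest}.

\begin{proof}
Assume (1). By (F2), the variety generated by any expansion of a member of
$\V$ has a weak difference term and a Taylor term, as does $\V$.
So Theorem~3.1 of \cite{weakest} yields (2) and (4). Clearly (4) implies (5)
and (7). If (2) holds, $T$ is abelian and $a\mathrel{T}b\mathrel{T}c$, then
$a=w(a,b,b)\mathrel{T}w(b,b,c)=c$. So (2) implies (3).

Consider any copy of $\m M_3^+$ in any congruence lattice $\Con(\m A)$,
labeled as in Figure~\ref{fig}. By (C5) we have $\C(\alpha,\beta;\mu)$, and
hence $\C(\beta,\beta;\delta)$ by (C1) and (C3). Therefore, by (C4),
\begin{equation}\label{image}
\beta/\delta\text{ is an abelian tolerance of }\m A/\delta
\text{ that generates }\alpha/\delta.
\end{equation}

If (3) holds and $\m A\in\V$, then \eqref{image} gives
$\alpha=\delta\circ\beta\circ\delta$. Each $(a,b)\in\theta$ then satisfies
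$a\mathrel{\delta}a'\mathrel{\beta}b'\mathrel{\delta}b$ for some $a',b'$, and
$(a',b')\in\beta\wedge\theta\le\delta$. So $\theta=\delta$, a contradiction.
Thus (3) implies (6).

Finally, assume that (1) fails, and take $\m A$ from Lemma~\ref{quadrant}.
Its congruence lattice is a sublattice of the congruence lattice of its reduct
in $\V$, so (6) fails. The congruence $\alpha/\delta$ in \eqref{image} contains
a 2-snag, so (5) fails. If $\V$ has a Taylor term, then we may take
$\m A\in\V$, and (7) fails as well.
\end{proof}

A Maltsev condition that holds in $\V$ also holds in $\V^+$. So we obtain the
answer to the question in the title.

\begin{cor}\label{main_cor}
Let $\Sigma$ be any Maltsev condition. If abelian tolerances generate solvable
congruences in every variety that satisfies $\Sigma$, then every such variety
has a weak difference term. In particular, the existence of a weak difference
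term is the weakest of all Maltsev conditions, idempotent or not, that force
abelian tolerances to generate abelian congruences.
\end{cor}

Theorem~\ref{taylor} is sharp in the same sense.

\begin{thm}\label{taylor_char}
For an arbitrary variety $\V$, these conditions are equivalent.
\begin{enumerate}
\item There is a Taylor term for $\V$.
\item In all expansions of members of $\V$, every abelian tolerance $T$
satisfies $T\cap[\Cg(T),\Cg(T)]=0$.
\item If $\m A\in\V^+$ and an atom of $\Con(\m A)$ is generated by an abelian
tolerance, then that atom is abelian.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{taylor} shows that (1) implies (2). If (2) holds and an abelian
tolerance generates an atom $\theta$, then $[\theta,\theta]<\theta$, which
gives (3).

Suppose that (1) fails. By Lemma~\ref{extend}~(2), the groupoid $\m B$ of
Lemma~\ref{groupoid} is a faithful class of some $\m A\in\V^+$. By
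Lemma~\ref{transfer}, its nonzero abelian tolerance generates an abelian
tolerance of $\m A$, and this in turn generates the atom $\Cg^{\m A}(B^2)$.
That atom contains a 2-snag, so (3) fails.
\end{proof}

\section{Consequences}\label{consequences}

Theorems~3.24 and~3.27 of \cite{shape} were repaired in \cite{weakest} by
strengthening their hypothesis. Theorem~\ref{taylor} lets us keep the
hypothesis and adjust the conclusions instead. For Theorem~3.24, one only has
to allow $\delta$ to grow outside of $T$.

\begin{cor}\label{new324}
Let $\m A$ have a Taylor term, let $T$ be a tolerance, and let
$\theta=\Cg(T)$.
\begin{enumerate}
\item If $\C(T,T;\delta)$ holds, then $\C(\theta,\theta;\delta')$ holds for
some congruence $\delta'\ge\delta$ with $T\cap\delta'=T\cap\delta$.
\item $T\cap[T,T]=T\cap[\theta,\theta]$.
\item If $T$ is abelian, then $\theta$ is abelian if and only if $T$ meets
every nonzero congruence below $\theta$ nontrivially.
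\end{enumerate}
\end{cor}

\begin{proof}
In (1), the tolerance $T/\delta$ is abelian and generates
$\bar\theta=(\theta\vee\delta)/\delta$. Define $\delta'$ by
$\delta'/\delta=[\bar\theta,\bar\theta]$. Then $\C(\theta,\theta;\delta')$
holds by (C4) and (C1), and $T\cap\delta'\subseteq\delta$ by
Theorem~\ref{taylor}. For (2), take $\delta=[T,T]$ in (1) and note that
$\delta\le[\theta,\theta]\le\delta'$. Item (3) is immediate from
Theorem~\ref{taylor}.
\end{proof}

Theorem~3.27 of \cite{shape} concerns the property, called $\mathscr B$ in
\cite{weakest}, that of two perspective congruence intervals both or neither
are abelian. By \cite[Theorem~5.1]{weakest}, for varieties with a Taylor term
$\mathscr B$ is equivalent to the existence of a weak difference term.
In Lemma~\ref{quadrant} the interval $I[\mu,\beta]$ is abelian by (C5), while
the perspective interval $I[\delta,\alpha]$ is not. Hence the existence of a
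weak difference term is the weakest of all Maltsev conditions that imply
$\mathscr B$. The following part of $\mathscr B$ needs only a Taylor term.

\begin{cor}\label{new327}
Let $\m A$ have a Taylor term, and let $\beta,\delta\le\alpha$ be congruences
with $\C(\alpha,\beta;\beta\wedge\delta)$. Then there is a largest
$\lambda\in I[\delta,\beta\vee\delta]$ with
$\beta\wedge\lambda=\beta\wedge\delta$, and it satisfies
$\C(\alpha,\beta\vee\delta;\lambda)$.
When $\alpha=\beta\vee\delta$, it suffices to assume
$\C(\beta,\beta;\beta\wedge\delta)$.
\end{cor}

\begin{proof}
By (C3) and (C4), the tolerance $T=\beta/\delta$ satisfies
$\C(\alpha/\delta,T;0)$ under the first assumption, and is abelian under the
second. It generates $(\beta\vee\delta)/\delta$. A congruence $\lambda/\delta$
meets $T$ trivially exactly when $\beta\wedge\lambda=\beta\wedge\delta$.
Now apply Theorem~\ref{taylor} to $\m A/\delta$.
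\end{proof}

Our last application concerns the subject of \cite[Theorem~4.16]{shape},
namely the sublattices that a Taylor term excludes. Fix a congruence $\alpha$.
Call $(\mu,\nu)$ a \emph{central pair} if $\mu<\nu\le\alpha$ and
$\C(\alpha,\nu;\mu)$ holds.

\begin{thm}\label{modular}
If $\m A$ has a Taylor term and $\alpha\in\Con(\m A)$, then the lattice
$I[0,\alpha]$ has a homomorphism onto a modular lattice that collapses no
central pair.
\end{thm}

\begin{proof}
We first show that for any central pair $(\mu,\nu)$ and any $\gamma\le\alpha$,
\begin{equation}\label{dichotomy}
I[\mu\wedge\gamma,\nu\wedge\gamma]\ \text{ or }\
I[\mu\vee\gamma,\nu\vee\gamma]\ \text{ contains a central pair.}
\end{equation}
If $\mu\wedge\gamma<\nu\wedge\gamma$, then these two congruences form a central
pair by (C1) and (C3). Otherwise, in $\m A/\mu$ the tolerance $\gamma/\mu$
meets $\nu/\mu$ trivially, and Lemma~\ref{halve} gives
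$\nu\wedge(\mu\vee\gamma)=\mu$. Apply Corollary~\ref{new327} with $\beta=\nu$
and $\delta=\mu\vee\gamma$. The resulting $\lambda$ satisfies
$\nu\wedge\lambda=\mu$, so $\lambda<\nu\vee\gamma$, and
$(\lambda,\nu\vee\gamma)$ is a central pair. This proves \eqref{dichotomy}.

For $x,y\le\alpha$, write $x\equiv y$ if $I[x\wedge y,x\vee y]$ contains no
central pair. By the usual criterion for lattice congruences
\cite[Lemma~11]{gratzer}, $\equiv$ is a congruence provided that it is
transitive along chains $x\le y\le z$ and that related pairs $x\le y$ stay
related when joined or met with any $t$.

If $x\le y\le z$ and $I[x,z]$ contains a central pair, then
\eqref{dichotomy} with $\gamma=y$ gives one in $I[x,y]$ or in $I[y,z]$.
Next let $x\le y$. If $I[x\vee t,y\vee t]$ contains a central pair, take
$\gamma=y$. The second interval in \eqref{dichotomy} is then trivial, and the
first lies in $I[x,y]$. If $I[x\wedge t,y\wedge t]$ contains a central pair,
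take $\gamma=x$. The first interval is then trivial, and the second lies in
$I[x,y]$. So $\equiv$ is a congruence.

Finally let $x\le z$. A central pair in $I[x\vee(y\wedge z),(x\vee y)\wedge z]$
would make both intervals in \eqref{dichotomy} trivial for $\gamma=y$. Hence
there is no such pair, and the quotient by $\equiv$ is modular.
\end{proof}

\begin{cor}\label{sd}
A variety $\V$ has a Taylor term if and only if, whenever congruences of a
member of $\V$ satisfy
\[
\beta\wedge\gamma=\beta\wedge\delta<\beta\le\gamma\vee\delta,
\]
the sublattice generated by $\beta,\gamma,\delta$ has a homomorphism onto the
diamond $\m M_3$.
\end{cor}

\begin{proof}
Suppose that $\V$ has a Taylor term, and put $\alpha=\gamma\vee\delta$. By (C5),
$(\beta\wedge\gamma,\beta)$ is a central pair. So Theorem~\ref{modular} maps the
sublattice onto a three-generated modular lattice that is not distributive.
Any such lattice maps onto $\m M_3$, since the only subdirectly irreducible
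quotients of the free modular lattice on three generators are $\m M_3$ and the
two-element lattice.

Suppose that $\V$ has no Taylor term. By (F1), the set $\{1,2,3,4\}$ is a
member of $\V^\circ$ under projections. Its congruences $\beta=14|2|3$,
$\gamma=12|34$ and $\delta=1|23|4$ satisfy the displayed relations, with
$\beta\wedge\gamma=0$, and also $\gamma\wedge(\beta\vee\delta)=0$. By
Lemmas~\ref{extend}~(1) and~\ref{transfer}~(2), the same configuration occurs
in $\V$. A homomorphism onto $\m M_3$ would send the generators to the three
atoms, and these violate $\gamma\wedge(\beta\vee\delta)\le\delta$.
\end{proof}

Thus, in the presence of a Taylor term, a sublattice $\m L$ of a congruence
lattice is meet semidistributive unless $\m M_3\in\mathsf{HS}(\m L)$.
This includes the known omission of $\m D_1$ \cite[Theorem~4.16]{shape}.

\section{Afterword}\label{after}

The results above divide all varieties $\V$ into three classes, according to
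the behavior of $\theta=\Cg(T)$ as $T$ ranges over the nonzero abelian
tolerances of expansions of members of $\V$.
\begin{enumerate}
\item {\bf $\V$ has a weak difference term.} Then $\theta=T$ and
$[\theta,\theta]=0$ always, as shown in \cite{weakest}.
\item {\bf $\V$ has a Taylor term but no weak difference term.} Then
$T\cap[\theta,\theta]=0$ always, so $[\theta,\theta]<\theta$. But already in
$\V$ there is an example where $\theta$ is not solvable.
\item {\bf $\V$ has no Taylor term.} Then $\V^+$ contains an example where
$\theta$ is an atom and $[\theta,\theta]=\theta$.
\end{enumerate}

The added binary operation in Theorems~\ref{main} and~\ref{taylor_char} cannot
be dropped, or replaced by any number of unary operations, because every
expansion of a set by unary operations is abelian. We have not classified
the varieties without a Taylor term whose own abelian tolerances generate
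abelian congruences. By Theorem~\ref{main}, each of them loses this property
when one binary operation symbol is added, so no Maltsev condition
accounts for it.

\end{document}
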